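\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\LIM}{LIM}

\title{$1$-Lipschitz Retracts of $l_\infty$-Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe all $1$-Lipschitz retracts of an $l_\infty$-product of Hadamard spaces, and of $l_\infty(I,E)$ for a uniformly convex Banach space $E$, by one set-valued constraint per coordinate. The case $E=\R$ is the theorem of Descombes and Pav\'on. In a Banach factor the constraints are rigid: each of them is constant or takes its values among intervals. We obtain in particular the retracts of the complex space $l_\infty(I)$ and the injective subsets of products of $\R$-trees and of strictly convex spaces. For $|I|\ge2$, the description fails whenever $E$ is not strictly convex.
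\end{abstract}

\maketitle

\section{Introduction}

A subset $Q$ of a metric space $X$ is a \emph{retract} of $X$ if some $1$-Lipschitz map $X\to Q$ is the identity on $Q$. A metric space is \emph{injective} if it is a retract of each metric space containing it. In an injective space such as $l_\infty(I)$, retracts and injective subsets are the same thing. Descombes and Pav\'on \cite{DesP}, building on the case of finite $I$ treated in \cite{Des}, identified them with the non-empty solution sets of systems $\underline r_i\le x_i\le\overline r_i$. Here the bounds are $1$-Lipschitz functions of the other coordinates, or identically infinite, and $\underline r_i\le\overline r_i$ everywhere. We extend this theorem to coordinates with values in spaces other than the line.

The \emph{$l_\infty$-product} $X$ of pointed metric spaces $(X_i,o_i)$, $i\in I$, consists of all $x=(x_i)$ with $\sup_i d(x_i,o_i)<\infty$ and carries the supremum metric. We write $l_\infty(I,E)$ if all $X_i$ equal a Banach space $E$. Let $\wh X_i$ be the product of the spaces $X_j$ with $j\ne i$, and let $\wh\pi_i\colon X\to\wh X_i$ be the projection. We identify $X$ with $X_i\times\wh X_i$. All products carry the supremum metric, and all Banach spaces are regarded as real.

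By a \emph{factor} we mean a Hadamard space, that is, a complete CAT(0) space, or a strictly convex Banach space. Two points $a,b$ of a factor are joined by a unique segment $[a,b]$. For non-empty closed convex sets $A,B$ we put
\begin{equation}\label{eq:delta}
\delta(A,B):=\sup_{a\in A,\,b\in B}\max\bigl\{\len([a,b]\sm A),\ \len([a,b]\sm B)\bigr\}\in[0,\infty].
\end{equation}
Retracts of a factor are closed and convex, and in a Hadamard space every non-empty closed convex set is a retract. A \emph{constraint} on $X_i$ is a map $F_i$ which assigns to each $y\in\wh X_i$ a retract $F_i(y)$ of $X_i$ in such a way that
\begin{equation}\label{eq:lip}
\delta\bigl(F_i(y),F_i(y')\bigr)\le d(y,y')\quad\text{for all }y,y'.
\end{equation}
Finally, the factors have \emph{uniformly normal structure} if there is a $c<1$ such that every non-empty bounded closed convex subset $K$ of any $X_i$ lies in a ball $B(t,c\diam K)$ with $t\in K$. This is the case if each factor is a Hadamard space or a copy of one given uniformly convex space.

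\begin{Thm}\label{Thm:main}
Let $X$ be the $l_\infty$-product of factors $X_i$, $i\in I$. Assume that the Banach factors are reflexive and that one of the following holds:
\begin{enumerate}[\rm(A)]
\item the factors have uniformly normal structure;
\item $I$ is finite and all factors are Banach spaces.
\end{enumerate}
Then a non-empty set $Q\subset X$ is a retract of $X$ if and only if there are constraints $F_i$ such that
\begin{equation}\label{eq:Q}
Q=\{x\in X: x_i\in F_i(\wh\pi_i(x))\text{ for all }i\in I\}.
\end{equation}
The ``only if'' part needs neither {\rm(A)} nor {\rm(B)}, and in it reflexivity may be weakened to Kalton's property $\mathcal Q$.
\end{Thm}

On a Banach factor there are very few constraints. An \emph{interval} is a non-empty closed convex subset of a line, possibly unbounded or a single point.

\begin{Thm}\label{Thm:rigid}
If $X_i$ is a Banach space, the constraints on $X_i$ are exactly the maps $F_i$ of the following two kinds.
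\begin{enumerate}[\rm(i)]
\item $F_i$ is constant, and its value is a retract of $X_i$.
\item All values of $F_i$ are intervals. If $F_i(y)$ and $F_i(y')$ lie on a common line, their Hausdorff distance is at most $d(y,y')$. Otherwise $\|a-b\|\le d(y,y')$ for all $a\in F_i(y)$ and $b\in F_i(y')$.
\end{enumerate}
\end{Thm}

So a convex set of dimension at least two cannot move at all, and an interval can leave its line only by shrinking to a point first. For $X_i=\R$ the constraints are the maps $[\underline r_i,\overline r_i]$ above, and Theorem~\ref{Thm:main} is the theorem of \cite{DesP}. For $X_i=\C$, or any Hilbert space, the value in (i) is an arbitrary non-empty closed convex set, so the description is again fully explicit. For the retracts of a single space $l_p$ see \cite{DavE}.

For injective subsets, neither reflexivity nor uniformity is needed.

\begin{Thm}\label{Thm:inj}
Let $Q$ be a non-empty subset of the $l_\infty$-product of the $X_i$.
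\begin{enumerate}[\rm(i)]
\item Let the $X_i$ be complete $\R$-trees. Then $Q$ is injective if and only if \eqref{eq:Q} holds for maps $F_i$ that take non-empty closed subtrees as values and are $1$-Lipschitz for the Hausdorff distance.
\item Let the $X_i$ be strictly convex Banach spaces, each realized as a subspace of some $W_i=l_\infty(\Gamma_i)$, and let $W$ be the $l_\infty$-product of the $W_i$. Then $Q$ is injective if and only if \eqref{eq:Q} holds for maps $F_i$ that are defined on all of $\wh W_i$, take intervals of $X_i$ as values and satisfy \eqref{eq:lip}.
\end{enumerate}
\end{Thm}

In Section~\ref{Sect:examples} we show that none of strict convexity, reflexivity and the alternative (A) or (B) can be dropped. In particular, for finite-dimensional $E$ and $|I|\ge2$, the above description of the retracts of $l_\infty(I,E)$ is valid exactly when $E$ is strictly convex.

The next section collects the fixed point results that we need. Two of them adapt classical arguments of Kirk \cite{Kir} and Bruck \cite{Bru} to products; see \cite{Bai,Kuc} for related results on injective spaces and on products with the maximum norm. The third rests on a concentration theorem of Kalton \cite{Kal}. The recent preprint \cite{OAI} proves the fixed point property for all reflexive spaces. This would give the reflexive case of Lemma~\ref{Lem:persist} and case (B) of Lemma~\ref{Lem:box}, but we do not rely on it.

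\section{Preliminaries on Convex Sets, Fixed Points and Retractions}

We write $B(x,r)$ for closed balls, $d_H$ for the Hausdorff distance and $T_i$ for the $i$-th component of a map $T$ into a product. We refer to \cite{Lan} for injective spaces and to \cite{Bac,BriH} for Hadamard spaces. Recall that in an injective space any balls $B(x_\gamma,r_\gamma)$ with $r_\beta+r_\gamma\ge d(x_\beta,x_\gamma)$ for all $\beta,\gamma$ have a common point. Real intervals, complete $\R$-trees and $l_\infty$-products of injective spaces are injective.

In a factor, the distance between two linearly parametrized segments is a convex function of the parameter. Moreover, for $m\in[a,b]$,
\begin{equation}\label{eq:unique}
B(a,d(a,m))\cap B(b,d(b,m))=\{m\}.
\end{equation}
Hence the fixed point set of a $1$-Lipschitz self-map of a factor is closed and convex. Products of factors are geodesic, since we may move along segments in all coordinates at once. In a Hadamard space, the nearest point projection $P_A$ onto a non-empty closed convex set $A$ is $1$-Lipschitz. The assertion about uniformly normal structure in the introduction is seen by taking for $t$ the midpoint of two points of $K$ at distance at least $\frac12\diam K$.

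We use \eqref{eq:delta} in arbitrary normed spaces as well, with affine segments. If $a\in A$, then $[a,b]\cap A$ is a segment starting at $a$. It follows that $d_H\le\delta$, and that $\delta(A,B)\le r$ if and only if for all $a\in A$, $b\in B$ and $m\in[a,b]$,
\begin{equation}\label{eq:reform}
d(m,b)\ge r\ \Rightarrow\ m\in A\qquad\text{and}\qquad d(m,a)\ge r\ \Rightarrow\ m\in B.
\end{equation}

\begin{Lem}\label{Lem:delta}
For closed subtrees of a complete $\R$-tree, and for intervals on a common line, $\delta=d_H$. For intervals $A,B$ in a normed space that do not lie on a common line, $\delta(A,B)=\sup\{\|a-b\|:a\in A,\ b\in B\}$.
\end{Lem}

\begin{proof}
In a tree, a segment $[a,b]$ with $a\in A$ passes through $P_A(b)$, so $[a,b]\sm A$ has length $d(b,A)$. This gives the first claim. For the second, we may assume that $A$ is not a point and spans a line $L$. Then $B\sm L$ is dense in $B$, and $[a,b]\cap A=\{a\}$ whenever $a\in A$ and $b\in B\sm L$.
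\end{proof}

For an infinite set $M\subset\N=\{1,2,\dots\}$, let $[M]^k$ be the set of its $k$-element subsets. Two sets $\{m_1<\dots<m_k\}$ and $\{n_1<\dots<n_k\}$ \emph{interlace} if $m_1\le n_1\le m_2\le\dots\le m_k\le n_k$, or the same holds with the roles exchanged. A Banach space $E$ has \emph{property $\mathcal Q$} if there is a constant $C$ with the following property: whenever $k\in\N$, $\eta>0$ and $\varphi\colon[\N]^k\to E$ sends interlacing sets to points at distance at most $\eta$, there is an infinite $M\subset\N$ with $\diam\varphi([M]^k)\le C\eta$. Kalton \cite{Kal} proved that reflexive spaces have this property. So does, for instance, every space isomorphic to $l_1$; see \cite[Section~2]{LPP}.

\begin{Lem}\label{Lem:persist}
Let $E$ be a Banach space with property $\mathcal Q$, let $Y$ be a geodesic metric space, and let $f\colon E\times Y\to E$ be $1$-Lipschitz. If $f(\cdot,y_0)$ has a fixed point for one $y_0\in Y$, then $f(\cdot,y)$ has a fixed point for every $y\in Y$.
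\end{Lem}

\begin{proof}
Let $y\ne y_0$, let $\gamma\colon[0,\ell]\to Y$ be a unit speed geodesic from $y_0$ to $y$, and put $S_s:=f(\cdot,\gamma(s))$. Pick $p$ with $S_0(p)=p$. For a finitely supported sequence $\sigma\colon\N\to[0,\ell]$, the point
\[
\Phi(\sigma):=S_{\sigma(1)}\circ\dots\circ S_{\sigma(N)}(p)
\]
does not depend on $N$ once $N$ is large. As $f$ is $1$-Lipschitz for the maximum metric, induction on $N$ gives $\|\Phi(\sigma)-\Phi(\sigma')\|\le\|\sigma-\sigma'\|_\infty$. For $A\in[\N]^k$ put
\[
\sigma_A(j):=\tfrac{\ell}{k}\,\#\{n\in A:n\ge j\},\qquad\varphi(A):=\Phi(\sigma_A).
\]
Then $\sigma_A(1)=\ell$, and consecutive terms of $\sigma_A$ differ by at most $\ell/k$. Since $S_\ell(\varphi(A))=\Phi(\ell,\sigma_A(1),\sigma_A(2),\dots)$, we get
\begin{equation}\label{eq:approx}
\|S_\ell(\varphi(A))-\varphi(A)\|\le\ell/k.
\end{equation}
If $A,A'\in[\N]^k$ interlace, then $\|\sigma_A-\sigma_{A'}\|_\infty\le\ell/k$. By property $\mathcal Q$ we can therefore choose infinite sets $M_1\supset M_2\supset\cdots$ with $\diam\varphi([M_m]^{2^m})\le C\ell2^{-m}$. Pick $A_m\in[M_m]^{2^m}$. The set $A'$ consisting of every second element of $A_{m+1}$ belongs to $[M_m]^{2^m}$, and $\|\sigma_{A'}-\sigma_{A_{m+1}}\|_\infty\le\ell2^{-m-1}$. Thus
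\[
\|\varphi(A_{m+1})-\varphi(A_m)\|\le(C+\tfrac12)\,\ell\,2^{-m}.
\]
The sequence $\varphi(A_m)$ converges, and $S_\ell$ fixes its limit by \eqref{eq:approx}.
\end{proof}

Let $Z$ be a Hadamard space or a reflexive Banach space. Every chain of non-empty bounded closed convex subsets of $Z$ has non-empty intersection; see \cite[Chapter~2]{Bac} for the Hadamard case. Furthermore, given an ultrafilter $\U$ on a set $\Lambda$, one can assign to each bounded family $(a_\lambda)_{\lambda\in\Lambda}$ in $Z$ a point $\LIM a_\lambda\in Z$ so that constant families are sent to their value and
\begin{equation}\label{eq:LIM}
d(\LIM a_\lambda,\LIM b_\lambda)\le\lim_{\U}d(a_\lambda,b_\lambda).
\end{equation}
In a reflexive space, take the weak limit. A Hadamard space $Z$ is a complete convex subset of its ultrapower, which is CAT(0), and we take the nearest point projection onto $Z$ \cite[II.2.4]{BriH}.

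A \emph{box} is a bounded subset $K=\prod_iK_i$ of $X$ with all $K_i\subset X_i$ non-empty, closed and convex. Balls are boxes.

\begin{Lem}\label{Lem:box}
Let $X$ be as in Theorem~\ref{Thm:main}, let $T\colon X\to X$ be $1$-Lipschitz, and let $K$ be a box with $T(K)\subset K$. In case {\rm(B)}, assume that $T$ has a fixed point $p\in X$. Then $T$ has a fixed point in $K$.
\end{Lem}

\begin{proof}
(A) By Zorn's lemma we may assume that $K$ is a minimal $T$-invariant box. Then $K_i$ is the closed convex hull of $T_i(K)$, because the product of these hulls is an invariant box in $K$. Put $D:=\diam K$ and $K_i':=\{t\in K_i:K_i\subset B(t,cD)\}$. By (A), $K':=\prod_iK_i'$ is a box. If $x\in K'$, then $K\subset B(x,cD)$. Hence $B(T_i(x),cD)$ contains $T_i(K)$ and therefore $K_i$, which means that $T(x)\in K'$. By minimality $K'=K$. So $D\le cD$, and $K$ is a single point.

(B) We use induction on $|I|$. Choose $i$ for which $r:=d(p_i,K_i)$ is largest. Nearest points exist by reflexivity, so $K':=K\cap B(p,r)$ is an invariant box. By strict convexity, $K_i'$ is a single point $t$. If $|I|=1$, we are done. Otherwise consider the self-map $S:=\wh\pi_i\circ T(t,\cdot)$ of the reflexive space $\wh X_i$. Since $\wh\pi_i\circ T(p_i,\cdot)$ fixes $\wh\pi_i(p)$, the map $S$ has a fixed point by Lemma~\ref{Lem:persist}. By induction it has a fixed point $y$ in the $S$-invariant box $\wh\pi_i(K')$. Now $T$ fixes $(t,y)\in K'$.
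\end{proof}

\begin{Lem}\label{Lem:retract}
Let $X$ be as in Theorem~\ref{Thm:main}. If the fixed point set $Q$ of a $1$-Lipschitz map $T\colon X\to X$ is non-empty, then it is a retract of $X$.
\end{Lem}

\begin{proof}
Let $N_i$ be the set of $1$-Lipschitz maps $g_i\colon X\to X_i$ with $g_i(q)=q_i$ for all $q\in Q$. Then $N:=\prod_iN_i$ is the set of $1$-Lipschitz self-maps of $X$ that fix $Q$ pointwise. It contains $T$ and is closed under composition. Each $N_i$ is closed under pointwise convex combinations along segments and, by \eqref{eq:LIM}, under pointwise application of $\LIM$.

Write $g\preceq h$ if $d(g(x),q)\le d(h(x),q)$ for all $x\in X$ and $q\in Q$. Every chain $\Lambda\subset N$ has a lower bound: apply $\LIM$ in each coordinate, along an ultrafilter on $\Lambda$ containing the sets $\{g\in\Lambda:g\preceq h\}$, $h\in\Lambda$. By Zorn's lemma there is a $\rho\in N$ such that $g\preceq\rho$ implies $\rho\preceq g$.

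Fix $x\in X$. The sets $K_i:=\{g_i(\rho(x)):g_i\in N_i\}$ are convex. They are also closed, since by \eqref{eq:LIM} the $\LIM$ of a convergent sequence along a free ultrafilter is its limit. Their product $K=\{g(\rho(x)):g\in N\}$ is thus a $T$-invariant box. By Lemma~\ref{Lem:box} there is a $g\in N$ with $q:=g(\rho(x))\in Q$. As $g\circ\rho\preceq\rho$, minimality gives $d(\rho(x),q)\le d(g(\rho(x)),q)=0$. Hence $\rho$ maps $X$ into $Q$.
\end{proof}

\section{The Characterization}

We begin with the rigidity statement, which holds for every norm.

\begin{Prop}\label{Prop:rigid}
Let $E$ be a normed space and $Y$ a geodesic metric space. Let $F$ assign to each $y\in Y$ a non-empty closed convex set $F(y)\subset E$ so that $\delta(F(y),F(y'))\le d(y,y')$. If one value of $F$ is not contained in a line, then $F$ is constant.
\end{Prop}

\begin{proof}
Restricting to geodesics, we may assume that $Y=[0,\ell]$ and that $F(0)$ is not contained in a line. The set $\{s:F(s)=F(0)\}$ is closed, because $d_H\le\delta$. It is therefore enough to show that $F$ is constant near each $s_0$ for which $F(s_0)$ is not contained in a line. We do this in three steps.

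\medskip\noindent\textbf{First Step}: We claim that if $\delta(A,B)\le r$ with $r>0$, and $o\pm u\in A$ with $\|u\|\ge4r$, then $o\in B$. Since $o\in A$, there is a $b\in B$ with $\|b-o\|\le2r$. For any such $b$, the midpoint of $[o\pm u,b]$ is at distance at least $r$ from $o\pm u$, so it lies in $B$ by \eqref{eq:reform}. Averaging the two midpoints gives $\frac12(o+b)\in B$. Iterating and using that $B$ is closed, we get the claim.

After a translation, $F(s_0)$ contains $\pm2u$ and $\pm2v$ for some linearly independent $u,v$. Put $r:=\frac14\min\{\|u\|,\|v\|\}$ and $J:=Y\cap[s_0-r,s_0+r]$. By the claim, $\pm u,\pm v\in F(s)$ for all $s\in J$.

\medskip\noindent\textbf{Second Step}: Let $s_1\in J$ and $z\in F(s_1)\sm\{0\}$. We have to show that $z\in F(s)$ for all $s\in J$. Choose $w\in\{u,v\}$ with $\kappa:=d(w,\R z)>0$. For $s\in J$ and $\alpha\in[-1,1]$ define
\[
h_s(\alpha):=\max\{\beta\in[0,1]:\alpha w+\beta z\in F(s)\}.
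\]
Each $h_s$ is concave and hence continuous on $(-1,1)$. Let $s,s'\in J$ be such that $k:=|s-s'|/\kappa\le\frac14$, and let $|\alpha|\le\frac12$. The points
\[
a:=(\alpha-2k)w+h_s(\alpha-2k)z\in F(s),\qquad b:=\alpha w+h_{s'}(\alpha)z\in F(s')
\]
satisfy $\|a-b\|\ge2k\kappa=2|s-s'|$. By \eqref{eq:reform}, their midpoint lies in $F(s)$. Thus $2h_s(\alpha-k)\ge h_s(\alpha-2k)+h_{s'}(\alpha)$, which we rewrite as
\begin{equation}\label{eq:second}
h_{s'}(\alpha)-h_s(\alpha)\le2h_s(\alpha-k)-h_s(\alpha-2k)-h_s(\alpha).
\end{equation}

\medskip\noindent\textbf{Third Step}: Let $\psi\ge0$ be a smooth function on $\R$ supported in $[-\frac12,\frac12]$, and put $H(s):=\int\psi h_s$. Multiplying \eqref{eq:second} by $\psi$, integrating and changing variables, we obtain
\[
H(s')-H(s)\le\int_{-1}^1h_s(\alpha)\bigl(2\psi(\alpha+k)-\psi(\alpha+2k)-\psi(\alpha)\bigr)\,d\alpha\le2\|\psi''\|_\infty\frac{|s-s'|^2}{\kappa^2}.
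\]
The same bound holds with $s$ and $s'$ exchanged. So $H$ has derivative zero and is constant on $J$. Since $\psi$ was arbitrary, $h_s(0)=h_{s_1}(0)=1$, that is, $z\in F(s)$ for all $s\in J$.
\end{proof}

Intervals are injective and hence retracts. Theorem~\ref{Thm:rigid} thus follows from Proposition~\ref{Prop:rigid} and Lemma~\ref{Lem:delta}. Next we show that the values of a constraint admit retractions which are jointly $1$-Lipschitz. In the interval case we use the truncation map of \cite[Lemma~2.1]{Des} on each line.

\begin{Lem}\label{Lem:joint}
Let $Z$ be a factor, $Y$ a geodesic metric space, and $F$ a map from $Y$ to the retracts of $Z$ which satisfies \eqref{eq:lip}. Then there is a $1$-Lipschitz map $f\colon Z\times Y\to Z$ such that $f(\cdot,y)$ is a retraction onto $F(y)$ for every $y$. If $Z$ is a Banach space and the values of $F$ are intervals, then $f$ can be defined on $Z'\times Y$ for any given metric space $Z'\supset Z$.
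\end{Lem}

\begin{proof}
If $Z$ is a Hadamard space, put $f(t,y):=P_{F(y)}(t)$. Let $a:=f(t,y)$ and $b:=f(t',y')$, and suppose that $d(a,b)>d(y,y')$. By \eqref{eq:lip}, $F(y)$ contains a neighbourhood of $a$ in $[a,b]$. The convex function $d(t,\cdot)$ on $[a,b]$ thus has a local minimum at $a$, and so $a=P_{[a,b]}(t)$. Likewise $b=P_{[a,b]}(t')$. Hence $d(a,b)\le d(t,t')$, and $f$ is $1$-Lipschitz.

Let $Z$ be a Banach space. For constant $F$ there is nothing to prove, so by Proposition~\ref{Prop:rigid} we may assume that all values are intervals. For every line $L\subset Z$ fix a $1$-Lipschitz retraction $\rho_L\colon Z'\to L$. Let $f(t,y)$ be the point of $F(y)$ nearest to $\rho_L(t)$, where $L$ is a line containing $F(y)$. This is well defined, since $L$ is unique unless $F(y)$ is a point. If $F(y)$ and $F(y')$ do not lie on a common line, then $\|f(t,y)-f(t',y')\|\le d(y,y')$ by Lemma~\ref{Lem:delta}. If both lie on $L$, identify $L$ with $\R$. Then
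\[
f(t,y)=\min\{\max\{\rho_L(t),\inf F(y)\},\sup F(y)\},
\]
and similarly for $(t',y')$. Corresponding endpoints of the two intervals are equal and infinite, or differ by at most $d(y,y')$. Therefore $\|f(t,y)-f(t',y')\|\le\max\{d(t,t'),d(y,y')\}$.
\end{proof}

We can now prove the ``if'' part of Theorem~\ref{Thm:main}.

\begin{Prop}\label{Prop:if}
Let $X$ be as in Theorem~\ref{Thm:main} and let the $F_i$ be constraints. If the set $Q$ in \eqref{eq:Q} is non-empty, it is a retract of $X$.
\end{Prop}

\begin{proof}
Let $f_i\colon X=X_i\times\wh X_i\to X_i$ be the map that Lemma~\ref{Lem:joint} provides for $F_i$. For $q\in Q$ we have $d(f_i(x),q_i)\le d(x,q)$, so $T:=(f_i)_{i\in I}$ maps $X$ into $X$. This map is $1$-Lipschitz, and its fixed point set is $Q$. Now apply Lemma~\ref{Lem:retract}.
\end{proof}

For the converse, we read off the constraints from a retraction.

\begin{Lem}\label{Lem:fibres}
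Let $Z$ be a factor, $Y$ a metric space and $f\colon Z\times Y\to Z$ a $1$-Lipschitz map. If the closed convex sets $F(y):=\{t\in Z:f(t,y)=t\}$ are all non-empty, then $F$ satisfies \eqref{eq:lip}.
\end{Lem}

\begin{proof}
Let $a\in F(y)$, $b\in F(y')$ and $m\in[a,b]$ with $d(m,b)\ge d(y,y')$. Then $d(f(m,y),a)\le d(m,a)$ and
\[
d(f(m,y),b)\le\max\{d(m,b),d(y,y')\}=d(m,b).
\]
By \eqref{eq:unique}, $m\in F(y)$. The other implication in \eqref{eq:reform} is symmetric.
\end{proof}

The following proposition completes the proof of Theorem~\ref{Thm:main}.

\begin{Prop}\label{Prop:onlyif}
Let $X$ be an $l_\infty$-product of factors, where the Banach factors have property $\mathcal Q$. Then every retract $Q$ of $X$ is of the form \eqref{eq:Q} for some constraints $F_i$.
\end{Prop}

\begin{proof}
Let $\rho\colon X\to Q$ be a $1$-Lipschitz retraction and put
\begin{equation}\label{eq:Fi}
F_i(y):=\{t\in X_i:\rho_i(t,y)=t\}.
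\end{equation}
Since $Q$ is the fixed point set of $\rho$, \eqref{eq:Q} holds. Fix $q\in Q$, so that $q_i\in F_i(\wh\pi_i(q))$. If $X_i$ is a Banach space, all $F_i(y)$ are non-empty by Lemma~\ref{Lem:persist}. If $X_i$ is a Hadamard space, they are non-empty by Lemma~\ref{Lem:box} for this single factor, because $\rho_i(\cdot,y)$ maps $B(q_i,d(y,\wh\pi_i(q)))$ into itself. Lemma~\ref{Lem:fibres} now gives \eqref{eq:lip}.

It remains to see that the values of $F_i$ are retracts of $X_i$. This is clear if $X_i$ is a Hadamard space or if all values are intervals. Otherwise $F_i$ has a constant value $C$ by Proposition~\ref{Prop:rigid}. As $\rho$ takes values in $Q$, \eqref{eq:Q} shows that $\rho_i$ takes values in $C$. So for any $y$, the map $\rho_i(\cdot,y)$ is a retraction onto $C$.
\end{proof}

\begin{Rem}
The constraints \eqref{eq:Fi} also control the distance to $Q$. For $t\in F_i(\wh\pi_i(x))$ we have $d(x_i,\rho_i(x))\le2d(x_i,t)$, whence
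\[
d(x,Q)\le2\sup_{i\in I}d\bigl(x_i,F_i(\wh\pi_i(x))\bigr)\quad\text{for all }x\in X.
\]
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{Thm:inj}]
In (i) the product is injective, so the claim follows from Theorem~\ref{Thm:main} and Lemma~\ref{Lem:delta}.

For (ii), note that $W$ and the $W_i$ are $l_\infty$-products of copies of $\R$. They are injective, and Lemmas~\ref{Lem:box} and~\ref{Lem:retract} apply to them. Suppose that maps $F_i$ as in the statement are given. Lemma~\ref{Lem:joint} yields $1$-Lipschitz maps $f_i\colon W_i\times\wh W_i\to X_i$. As in Proposition~\ref{Prop:if}, they form a $1$-Lipschitz self-map of $W$ with fixed point set $Q$. Hence $Q$ is a retract of $W$ and thus injective.

Conversely, let $Q$ be injective and let $\rho\colon W\to Q$ be a $1$-Lipschitz retraction. For $y\in\wh W_i$ define $F_i(y)$ by \eqref{eq:Fi}; then \eqref{eq:Q} holds. Since $\rho_i$ takes values in $X_i$, the set $F_i(y)$ is the full fixed point set of $\rho_i(\cdot,y)\colon W_i\to W_i$. For $q\in Q$, this map preserves the ball $B(q_i,d(y,\wh\pi_i(q)))$ of $W_i$. By Lemmas~\ref{Lem:box} and~\ref{Lem:retract}, $F_i(y)$ is non-empty and injective, and Lemma~\ref{Lem:fibres} gives \eqref{eq:lip}. Given $a_1,a_2,a_3\in F_i(y)$, choose $r_1,r_2,r_3\ge0$ with $r_j+r_k=\|a_j-a_k\|$ for $j\ne k$. The balls $B(a_j,r_j)$ have a common point in $F_i(y)$. By \eqref{eq:unique} it lies on all three segments $[a_j,a_k]$, so $a_1,a_2,a_3$ are collinear. Thus $F_i(y)$ is an interval.
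\end{proof}

\section{Examples}\label{Sect:examples}

We first point out a contrast with the real case.

\begin{Rem}
Let $E$ be uniformly convex of dimension at least two, for instance $E=\C$. If a retract $Q$ of $l_\infty(I,E)$ has an interior point $q$, then no $F_i(\wh\pi_i(q))$ is an interval, so all $F_i$ are constant. Hence $Q$ is the set of bounded elements of a product of retracts of $E$. In particular $Q$ is convex, unlike the retract $\{x_1\le|x_2|\}$ of the real space $l_\infty^2$.

Without interior points there is more freedom. For $w\in\C$ with real part $s$, let $F(w)\subset\C$ be the segment $[0,s]$ if $s\ge0$ and the segment $[0,\mathrm{i}s]$ if $s<0$. By Theorems~\ref{Thm:main} and~\ref{Thm:rigid}, $\{(z,w):z\in F(w)\}$ is a retract of $\C^2$ with the maximum norm.
\end{Rem}

The next two examples concern the ``only if'' part of Theorem~\ref{Thm:main}.

\begin{Expl}
Let $E$ be any Banach space that is not strictly convex, and let $|I|\ge2$. We construct a retract of $l_\infty(I,E)$ that cannot be written as in \eqref{eq:Q} with maps that are constant or of the kind described in Theorem~\ref{Thm:rigid}(ii).

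Choose $v,w\in E$ with $\|w\|=\|w\pm v\|=1$ and $0<\|v\|<1$. A norming functional of $w$ vanishes on $v$. So $v$ and $w$ are linearly independent, and $|\alpha|\le\|\alpha w+sv\|\le\max\{|\alpha|,|s|\}$. The subspace
\[
Q_0:=\{(\alpha w+sv,\,sw):\alpha,s\in\R\}\subset E\times E
\]
is therefore isometric to $l_\infty^2$ and is a retract. So is $Q:=Q_0\times l_\infty(I\sm\{1,2\},E)$, where $1,2$ denote two elements of $I$.

Suppose that $Q$ has such a description. For $i\ne1,2$ the map $F_i$ attains the value $E$, so it is constant, and we may fix the coordinates $x_i=0$. Now $F_1(sw)$ contains the line $sv+\R w$. Two distinct parallel lines violate Theorem~\ref{Thm:rigid}(ii). Hence $F_1$ is constant, and its value contains the span of $v$ and $w$. It follows that $F_2(sv)=\{sw\}$ for all $s$. This is impossible, since $\|w\|>\|v\|$.
\end{Expl}

\begin{Expl}
Strict convexity alone does not suffice. Let $E$ be the space $c_0$ with the Nakano type norm $\|\cdot\|_E$ whose unit ball is
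\[
\Bigl\{t\in c_0:\sum_{j\ge1}2^{-j}t_j^{2j^2}\le1\Bigr\}.
\]
The sum is a continuous, strictly convex function on $c_0$, so $E$ is strictly convex. With $\lambda_j:=2^{-1/(2j)}$ we have $\lambda_j|t_j|\le\|t\|_E\le\|t\|_\infty$, and $\|e_1\|_E<1$ for the first coordinate vector $e_1$. Let $X:=E\times l_\infty(\N)$, with factors $X_0=E$ and $X_j=\R$ for $j\ge1$, and put
\[
Q:=\{(a,a):a\in c_0,\ \|a\|_\infty\le1\}.
\]
For $(t,y)\in X$, take the point nearest to $y_j$ in the interval with centre $\lambda_jt_j$ and radius $1-\lambda_j$, and let $g_j(t,y)$ be its truncation to $[-1,1]$. Each $g_j$ is $1$-Lipschitz, and $|g_j(t,y)|\le|t_j|+1-\lambda_j\to0$. Moreover $g:=(g_j)$ satisfies $g(a,a)=a$ on $Q$. Hence $(g,g)$ is a $1$-Lipschitz retraction of $X$ onto $Q$.

Suppose that $Q$ is given by constraints $F_0,F_1,\dots$, and assume first that the values of $F_0$ are intervals. Choose $W_j=\R$ for $j\ge1$, so that $F_0$ is defined on $\wh W_0$. For $j\ge1$, extend each finite endpoint $r$ of $F_j$ to $\wh W_j$ by the formula $y\mapsto\inf_{y'}(r(y')+d(y,y'))$, which preserves the order of the endpoints. Theorem~\ref{Thm:inj}(ii) then shows that $Q$ is injective. But $Q$ is isometric to the unit ball of $c_0$, in which the balls $B(e_j,\frac12)$ have no common point.

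So $F_0$ is constant, and its value contains $e_1$. Let $f_j\colon X\to\R$, $j\ge1$, be the maps from Lemma~\ref{Lem:joint}. As $0\in Q$, the map $y\mapsto(f_j(e_1,y))_{j\ge1}$ preserves the ball $B(0,\|e_1\|_E)$ of $l_\infty(\N)$. By Lemma~\ref{Lem:box} it has a fixed point $y$ there. Then $(e_1,y)\in Q$ and $\|y\|_\infty<1$, a contradiction.
\end{Expl}

The last two examples concern the ``if'' part.

\begin{Expl}
Reflexivity cannot be dropped in case (B). Let $E$ be $C[0,1]$ with the strictly convex norm $\|u\|_\infty+\frac12\|u\|_2$, and let $S$ be multiplication by $s\mapsto\min\{2s,1\}$. The constraints $F_1(x_2)=\{x_2\}$ and $F_2(x_1)=\{Sx_1\}$ define the set $Q=\{(u,u):u\in V\}$, where $V$ consists of the functions vanishing on $[0,\frac12]$. A $1$-Lipschitz retraction onto $Q$ would send $(1,1)$ to a point $(q,q)$ with $\|q-p\|_\infty\le\frac32$ for all $p\in V$ satisfying $0\le p\le2$. This is impossible, because $q(\frac12)=0$ while $p$ can take the value $2$ arbitrarily close to $\frac12$.
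\end{Expl}

\begin{Expl}
For infinite $I$, uniformity cannot be dropped, even if all factors have finite dimension. The set $D:=\{u\in L_1[0,1]:0\le u\le1\}$ is weakly compact and convex. Alspach's map \cite{Als}, given by
\[
(Au)(s):=\begin{cases}\min\{2u(2s),1\}&\text{if }s<\frac12,\\ \max\{2u(2s-1)-1,0\}&\text{if }s\ge\frac12,\end{cases}
\]
is an $L_1$-isometric map of $D$ into itself. Let $Au=u$. Comparing the measures of the sets where the two sides equal $1$, and where they equal $0$, shows that $u$ takes only these two values. Then $u$ is invariant under the doubling map, which is ergodic. So the only fixed points of $A$ are the constants $0$ and $1$.

For $n\in\N$ let $X_n$ be the space of functions that are constant on the dyadic intervals of length $2^{-n}$, and let $P_n\colon L_1[0,1]\to X_n$ be the conditional expectation. Give $X_n$ the strictly convex norm
\[
\|u\|_{(n)}:=(1-\tfrac1n)\|u\|_1+\tfrac1n2^{-n/2}\|u\|_2,
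\]
which lies between $(1-\frac1n)\|u\|_1$ and $\|u\|_1$. For $x\in X$, let $L(x)\in D$ be the weak limit, along a fixed free ultrafilter, of the truncations of the $x_n$ to $[0,1]$. The map $L$ is $1$-Lipschitz and is unaffected by changing a single coordinate. Hence $F_n(\wh\pi_n(x)):=\{P_nAL(x)\}$ defines a constraint. If $x$ satisfies all these constraints, then $x_n\to AL(x)$ in $L_1$, so $L(x)=AL(x)$. The solution set therefore consists of the two constant sequences $0$ and $1$. It is disconnected and thus not a retract.

The same happens in $l_\infty(\N,E)$, where $E$ is the $l_2$-sum of the $X_n$, a strictly convex reflexive space: in the definition of $L$, use the $X_n$-component of $x_n$. This space is not superreflexive. We do not know whether the ``if'' part of Theorem~\ref{Thm:main} holds in $l_\infty(\N,E)$ for every strictly convex superreflexive $E$.
\end{Expl}

\end{document}
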